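# Exact weak-coupling limit of the magnetic phase boundary of easy-plane spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The boundary of the paramagnetic phase of weakly coupled classical easy-plane Heisenberg chains in an axial field is determined without a mean-field approximation. For unfrustrated interchain coupling of either sign, it is proved that $T_c\sim(1-H^2/4D^2)\sqrt{J|J_\perp|/g_c}$ as $J_\perp\to0$, where $g_c$ is the critical coupling of the quantum rotor model on the transverse lattice. The effective coordination number of the chains therefore converges. Its limit is independent of the exchange, the anisotropy and the field, and is strictly below the mean-field value. For antiferromagnetic coupling on the triangular lattice, the same expression is proved to be an asymptotic upper bound.

## I. Introduction

The usual theory of a quasi-one-dimensional (quasi-1D) magnet solves one chain accurately and replaces its neighbors by a mean field [1,2]. Trudeau and Plumer [3] combined this idea with a classical transfer matrix to treat CsNiF$_3$. They obtained a field–temperature phase diagram and found $T_c\propto|J_\perp|^{1/2}$ for easy-plane anisotropy. Their method omits the interchain fluctuations, and it is singular when the field lies along the chains.

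The model considered here is theirs, with an axial field and no dipolar term:

$$
\mathcal H=-J\sum_{x,j}\mathbf S_{x,j}\cdot\mathbf S_{x,j+1}-J_\perp\sum_{\langle xy\rangle,j}\mathbf S_{x,j}\cdot\mathbf S_{y,j}+\sum_{x,j}\left[D(S^3_{x,j})^2-HS^3_{x,j}\right].\tag{1}
$$

The spins are unit vectors, $J,D>0$, $|H|<2D$ and $k_B=1$. The chains $x$ form a square or triangular lattice of coordination number $z$. The coupling is called unfrustrated if $J_\perp>0$ or the lattice is square. Chain mean-field theory then places the transition at

$$
z|J_\perp|\,\chi_{1D}(T_c,H)=1,\tag{2}
$$

where $\chi_{1D}$ is the in-plane susceptibility of one chain. For the triangular antiferromagnet of Ref. [3], $z$ is replaced by 3.

Corrections to Eq. (2) have been estimated by $1/z$ and cluster methods [4]. From simulations of isotropic chains, Yasuda *et al.* [5] conjectured that the effective coordination number $\zeta=1/[|J_\perp|\chi_{1D}(T_c)]$ has a universal limit below $z$. Scaling arguments support the analogous statement for layers [6]. For Ising chains, Todo [7] identified the limit by a mapping to the transverse-field Ising model.

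The corresponding mapping of planar spins to quantum rotors is also well known [8]. It gives convergence of correlations in a finite volume, which does not imply convergence of critical points. Standard rigorous methods [9,10] bound $T_c$ from both sides, but with different constants. To my knowledge, the existence of the limit has not been proved for continuous spin symmetry.

This paper proves it for easy-plane chains at every axial field below saturation. The result is stated in Section II. Section III develops the correlation inequalities, and Section IV applies them to planar chains. The single-ion anisotropy and the field are treated in Section V.

## II. Weak coupling of quasi-1D chains

The mechanism is simple. At low temperature the spins stay near the cone $S^3=m\equiv H/2D$, where their squared in-plane length is $\rho=1-m^2$. The azimuthal angles have reduced couplings $K=\rho J/T$ along the chains and $k=\rho|J_\perp|/T$ between them. On the scale of $K$ sites each angle performs a Brownian motion, and only the parameter $g=Kk$ survives.

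For a precise statement, take volumes $\Lambda=V\times\{0,\dots,n\}$ with free boundaries and put

$$
\Gamma_\Lambda(a,b)=\langle S^1_aS^1_b+S^2_aS^2_b\rangle_\Lambda,\qquad \chi=\frac1{2T}\sup_{\Lambda,a}\sum_b|\Gamma_\Lambda(a,b)|.\tag{3}
$$

Define $T_c=\sup\{T:\chi=\infty\}$. This is the instability that Eq. (2) approximates.

The rotor model on $V\times[0,L]$ consists of independent standard Brownian motions $\theta_x(t)$ on the circle, started uniformly and reweighted by

$$
\exp\Big[g\sum_{\langle xy\rangle}\int_0^L\cos(\theta_x(t)-\theta_y(t))\,dt\Big].\tag{4}
$$

Its Hamiltonian is $-\frac12\sum\partial^2_{\theta_x}-g\sum\cos(\theta_x-\theta_y)$. Let $R_g(y,t)$ be the increasing infinite-volume limit of $\langle\cos(\theta_0(0)-\theta_y(t))\rangle$, and let

$$
g_c=\sup\Big\{g:\sum_y\int R_g(y,t)\,dt<\infty\Big\}.\tag{5}
$$

This number depends only on the transverse lattice.

**Theorem.** *One has $1/(2z)<g_c<\infty$. Fix $J,D,H$ and $0<\epsilon<1$, and put*

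$$
T^*=\Big(1-\frac{H^2}{4D^2}\Big)\sqrt{\frac{J|J_\perp|}{g_c}}.\tag{6}
$$

*For all sufficiently small $|J_\perp|>0$:*

*(a) If $T\ge(1+\epsilon)T^*$, then $\Gamma_\Lambda$ decays exponentially, uniformly in $\Lambda$, for either sign of $J_\perp$.*

*(b) If $T\le(1-\epsilon)T^*$ and the coupling is unfrustrated, then $\chi=\infty$.*

*Consequently, in the unfrustrated case, as $J_\perp\to0$,*

$$
T_c/T^*\to1,\qquad \zeta\to\frac1{2g_c}<z.\tag{7}
$$

The main difficulty is (b), since no finite-volume calculation shows that $\chi$ is infinite. It is overcome by a comparison with the rotor model that holds at all distances.

## III. Two-replica technique

### A. Basic inequalities

Let $p_s$ be the density of a centered Gaussian of variance $s$ wrapped on the circle, with $p_\infty$ constant. A model of finitely many angles is called *ferromagnetic* if its weight is a product of factors $w_i(n_i\cdot\theta)$, where $n_i$ is an integer vector and $w_i$ is either $p_s$ or $e^{\kappa\cos}$ with $\kappa\ge0$.

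Write $Z$ for the partition function and $G=\langle\cos(\theta_a-\theta_b)\rangle$. A *twist* $\phi$ replaces each factor by $w_i(n_i\cdot\theta+\phi_i)$. All Fourier coefficients of the $w_i$ are nonnegative, so $G(0)\ge0$ and $Z(\phi)\le Z(0)$.

Following Refs. [11,12], write two replicas as $\theta=\alpha+\alpha'$ and $\theta'=\alpha-\alpha'$. This substitution preserves the uniform measure. For both kinds of factor, $w(x+x')w(x-x')$ is a scalar product $\langle F(x),F(x')\rangle$, because it equals

$$
e^{2\kappa\cos x\cos x'}\quad\text{or}\quad\tfrac12\left[p_{s/2}(x)p_{s/2}(x')+p_{s/2}(x+\pi)p_{s/2}(x'+\pi)\right].
$$

The difference of the observable in the two replicas is $2\sin(\alpha_a-\alpha_b)\sin(\alpha'_a-\alpha'_b)$. Hence

$$
Z(\phi)Z(\phi')\,[G(\phi')-G(\phi)]=\Big\langle v\Big(\frac{\phi+\phi'}2\Big),v\Big(\frac{\phi-\phi'}2\Big)\Big\rangle,\tag{8}
$$

where $v(\tau)=\sqrt2\int\sin(\alpha_a-\alpha_b)\bigotimes_iF_i(n_i\cdot\alpha+\tau_i)\,d\alpha$.

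Setting $\phi'=0$, and repeating the calculation for the sum of the two observables, gives the inequality of Ref. [12]:

$$
|G(\phi)|\le G(0).\tag{9}
$$

Increasing a variance $s$ amounts to averaging the weight over a Gaussian twist. Thus $Z$ and $G$ are nonincreasing in $s$.

If a single coupling $\kappa$ is varied, the same substitution and an expansion of $e^{2\kappa\cos x\cos x'}$ give, for all real $\kappa$,

$$
Z(\kappa)^2\,\partial_\kappa G=\sum_{l\ge0}b_l\kappa^l,\qquad b_l\ge0.\tag{10}
$$

This contains Ginibre's monotonicity in the couplings [11].

The Lieb–Rivasseau inequality [9] will also be used. In a ferromagnet with cosine pair couplings, let $S$ be a subgraph containing $a$. Let $\partial S$ be a set of its sites that includes all those meeting a bond outside $S$. For $b\notin S$,

$$
G(a,b)\le\sum_{u\in\partial S}G_S(a,u)\,G(u,b),\tag{11}
$$

where $G_S$ is computed on $S$ alone. Attaching a pendant site to $b$ extends Eq. (11) to $b\in\partial S$.

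### B. Weakening one bond

The first lemma bounds any weakening of a bond, including its removal, by the effect of an infinitesimal weakening.

**Lemma 1.** *Suppose that a ferromagnetic model has a factor $p_s$ whose twist satisfies $Z(\phi)\ge\lambda Z(0)$ for all $\phi$. Then, as a function of the variance of this factor,*

$$
G(s)-G(s')\le\lambda^{-5}\min(s'-s,\pi^2)\,|\partial_sG(s)|,\qquad s<s'\le\infty.\tag{12}
$$

*Proof.* Let $\psi(\phi)\ge0$ be the decrease of $G$ caused by the twist. It is smooth and periodic, with $\psi(0)=0$. So $A=\lim_{\phi\to0}\psi/\phi^2$ and $M=\sup_{\phi\ne0}\psi/\phi^2$ are finite.

Equation (8) gives $\|v(\phi/2)\|^2\le Z(0)^2\psi(\phi)$. Applying the Cauchy–Schwarz inequality to Eq. (8) then gives

$$
|\psi(\phi+h)-\psi(\phi)|\le\lambda^{-2}\sqrt{\psi(2\phi+h)\,\psi(h)}.
$$

Divide by $h$ and let $h\to0$. The result is $|\psi'(\phi)|\le2\lambda^{-2}|\phi|\sqrt{AM}$. Integration yields $M\le\lambda^{-2}\sqrt{AM}$, so by periodicity

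$$
\psi(\phi)\le\lambda^{-4}A\min(\phi^2,\pi^2).
$$

For a Gaussian $\phi$ of variance $s'-s$,

$$
G(s)-G(s')=\mathbb E[Z(\phi)\psi(\phi)]\,/\,\mathbb EZ(\phi).
$$

The limit $s'\to s$ identifies $A=|\partial_sG|$, and Eq. (12) follows. ∎

The second lemma concerns a weak random coupling. Its first inequality, for nonnegative couplings, is a variant of a comparison due to Pei [13].

**Lemma 2.** *Let $k\le0.1$ and $0<\varepsilon\le\frac12$. Let $X\in[-1,1]$ be random, with*

$$
P(X<1-\varepsilon/2)\le\varepsilon/32,\qquad P(X\le-x)\le\tfrac14P(X\ge x)\quad\text{for }x\ge\tfrac12.
$$

*If one coupling of a ferromagnetic model is set to $kX$, then both $\mathbb E\,G(kX)$ and $\mathbb E[Z(kX)G(kX)]/\mathbb EZ(kX)$ are at least $G((1-\varepsilon)k)$.*

*Proof.* Put $y=1-\varepsilon$. For $|\kappa|\le k$, the ratio $Z(\kappa)/Z(0)$ lies between $e^{-k}$ and $e^k$. Integrate Eq. (10) from $ky$ to $kX$ and compare gains and losses term by term. It suffices to show that $L_l\le e^{-6k}U_l$ for every $l\ge1$, where

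$$
U_l=\mathbb E[X^l-y^l;\,X>y],\qquad L_l=\mathbb E[y^l+|X|^l;\,X<y].
$$

The first hypothesis gives $U_l\ge\varepsilon y^l/4$. Together with the second, it gives

$$
L_l\le2y^lP(X<y)+\mathbb E[|X|^l-y^l;\,X<-y]\le\tfrac14U_l+\tfrac14U_l.
$$

Since $e^{6k}<2$, the claim follows. ∎

### C. Halving the lattice spacing

Let $\mathcal V(n,s,k)$ be the model on $V\times\{0,\dots,n\}$ with a factor $p_s$ on every chain bond. Its interchain bonds have cosine coupling $k$, reduced to $k/2$ in the two end layers.

**Lemma 3.** *Let $k\le0.1$, let $s$ be smaller than a constant depending only on $z$, and put $\varepsilon=s^{1/3}$. The correlation between $(x,i)$ and $(y,j)$ in $\mathcal V(n,s,k)$ is at least that between $(x,2i)$ and $(y,2j)$ in*

$$
\mathcal V\big(2n,\,(1+\varepsilon)s/2,\,(1-\varepsilon)k/2\big).
$$

*Proof.* One measure will be constructed and read in two ways.

For each chain $x$ and each step $j\to j+1$, take independent centered Gaussians $B_x,C_x,b_x$ of variances $s$, $\varepsilon s$ and $(1+\varepsilon)s/4$. Their index $j$ is suppressed. Starting from independent uniform angles $\theta_{x,0}$, put

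$$
\theta_{x,j+1}=\theta_{x,j}+B_x+C_x,\qquad\theta_{x,j+1/2}=\theta_{x,j}+\tfrac12(B_x+C_x)+b_x.
$$

The half-steps are independent and have variance $(1+\varepsilon)s/2$. Decompose

$$
\tfrac12(B_x+C_x)=\eta_x+u_x,\qquad\eta_x=\frac{B_x}2-\frac{C_x}{2\varepsilon},\qquad u_x=\frac{1+\varepsilon}{2\varepsilon}C_x.
$$

The Gaussian $\eta_x$ is uncorrelated with $B_x+C_x$ and $b_x$, so it is independent of all the angles. Its variance is at most $s/(2\varepsilon)$.

Over the transverse bonds $e=(x,y)$, the covariance matrix of $\eta_x-\eta_y$ has norm at most $\sigma=zs/\varepsilon$. There is therefore an independent Gaussian vector $\xi$ such that the variables $\eta_e=\eta_x-\eta_y+\xi_e$ are independent, each of variance $\sigma$.

Set $u_e=u_x-u_y-\xi_e$, $b_e=b_x-b_y$ and $\omega_e(j)=\theta_{x,j}-\theta_{y,j}$. Then

$$
\begin{aligned}\omega_e(j)+b_e+u_e&=\omega_e(j+\tfrac12)-\eta_e,\\ \omega_e(j+1)+b_e-u_e&=\omega_e(j+\tfrac12)+\eta_e.\end{aligned}\tag{13}
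$$

Reweight this measure by cosine couplings $k/2$ on the $\omega_e(j)$ in the integer layers, reduced to $k/4$ in the end layers. Add a cosine coupling $k/4$ on each of the two angles in Eq. (13).

First use the left sides of Eq. (13), and condition on $C,b,\xi$. The integer layers then form a twisted copy of $\mathcal V(n,s,k)$, with each interchain coupling split into parallel parts. By Eq. (9), the correlation in the reweighted measure is at most that of $\mathcal V(n,s,k)$.

Now use the right sides. The same measure describes the finer chains, with the factor

$$
\mathbb E_\eta\exp\left[\tfrac k4\cos(\omega-\eta)+\tfrac k4\cos(\omega+\eta)\right]=\mathbb E_\eta\exp\left[\tfrac k2\cos\eta\,\cos\omega\right]
$$

on each bond of the half-integer layers. This model is ferromagnetic when the $\eta_e$ are counted among its angles.

For small $s$, Lemma 2 applies to $X=\cos\eta$. Indeed,

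$$
P(X<1-\varepsilon/2)\le P(\eta^2>\varepsilon)\le2e^{-1/(2z\varepsilon)}\le\varepsilon/32,
$$

and $p_\sigma(\pi+t)\le p_\sigma(t)/4$ for $|t|\le\pi/3$. These factors can thus be replaced, one at a time, by couplings $(1-\varepsilon)k/2$ without increasing the correlation. Lowering the remaining couplings by the factor $1-\varepsilon$ finishes the proof. ∎

## IV. Application to planar chains

Fix $g>0$. The *planar model* has cosine couplings $K$ along the chains and $k=g/K$ between them. With $t=j/K$, it converges to Eq. (4) in each finite volume as $K\to\infty$, by the invariance principle. The correlation inequalities above therefore pass to the rotor model.

### A. Lower bound at all distances

**Proposition 1.** *Delete each bond of the planar model independently with probability $p\le K^{-2}$. For large $K$ there are $g'=g+O(K^{-1/3})$ and $h=K^{-1}[1+O(K^{-1/3})]$, independent of $V$ and $n$, such that for all pairs of sites*

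$$
\mathbb E\,G\big((x,i),(y,j)\big)\ge\big\langle\cos(\theta_x(ih)-\theta_y(jh))\big\rangle^{\rm rotor}_{g',\,V\times[0,nh]}.\tag{14}
$$

*Proof.* Apply Lemma 2 to each interchain bond, with $X\in\{0,1\}$ and $\varepsilon=1/K$. This replaces the diluted interchain couplings by the constant $k_1=(1-1/K)k$.

For the chain bonds, use the Hartman–Watson probability law $\nu_K$ [14], which satisfies

$$
\int e^{-l^2s/2}\,\nu_K(ds)=I_l(K)/I_0(K)\qquad\text{for all real }l\ge0.
$$

It shows that $e^{K\cos\theta}\propto\int p_s(\theta)\,\nu_K(ds)$, a representation also used in Ref. [15]. Since $Z(s)$ and $G(s)$ are both nonincreasing,

$$
\frac{\int ZG\,d\nu_K}{\int Z\,d\nu_K}\ge\int G\,d\nu_K.
$$

The chain bonds may therefore be replaced by factors $p_s$ with independent quenched variances of law $(1-p)\nu_K+p\,\delta_\infty$.

The expansion $\ln(I_l/I_0)=-l^2/2K-l^2/4K^2+O(K^{-3})$, at $l^2=1,2$, gives the first two moments of $e^{-s/2}$ under $\nu_K$. Its mean is $e^{-1/2K}+O(K^{-2})$ and its variance is $O(K^{-3})$. Including the deletions, it follows that

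$$
\mathbb E\min\big((s-1/K)_+,\pi^2\big)\le\mu,\qquad\mu=CK^{-3/2},
$$

for a constant $C$. Put $s_0=1/K+2\mu$, and raise every smaller variance to $s_0$. By Markov's inequality, each variance now equals $s_0$ with probability at least $\frac12$.

Lemma 1 holds for every chain bond with a $\lambda$ depending only on $z$ and $g$. To see this, remove the interchain bonds at the next $\lceil K\rceil$ sites of its chain. This changes $Z(\phi)$ by a factor between $e^{-2zg}$ and $e^{2zg}$. Integrating over these sites leaves the twist in a single factor $p_{\bar s}$ with $\bar s\ge1$, or removes it if the chain ends. Such a factor lies between two positive absolute constants.

Put $s_1=s_0+2\lambda^{-5}\mu$, and consider one variance with the others fixed. Choose $t\in(s_0,s_1)$ such that $G(s_0)-G(s_1)=(s_1-s_0)|G'(t)|$. For $s>s_1$, Lemma 1 gives

$$
G(s_1)-G(s)\le G(t)-G(s)\le\lambda^{-5}\min(s-t,\pi^2)\,|G'(t)|.
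$$

Hence

$$
\mathbb E\,G(s)-G(s_1)\ge\left[\tfrac12(s_1-s_0)-\lambda^{-5}\mu\right]|G'(t)|=0.
$$

All variances can thus be replaced successively by $s_1=1/K+O(K^{-3/2})$. Halving the couplings in the end layers leaves $\mathcal V(n,s_1,k_1)$.

Finally, iterate Lemma 3. The variances $s_i$ decrease geometrically, so $\sum_is_i^{1/3}=O(K^{-1/3})$. Therefore $k_i/s_i\to g'$ and $2^{i-1}s_i\to h$, with the stated estimates. The interaction becomes a Riemann sum for the integral in Eq. (4), and bounded convergence gives Eq. (14). ∎

If $g'>g_c$, the sum of the right side of Eq. (14) over $(y,j)$ is unbounded in the volume. This follows from the inequality $G(a,c)\ge G(a,b)G(b,c)$, which gives

$$
R_{g'}(y,jh)\ge e^{-h/2}R_{g'}(y,t)\qquad\text{for }|t-jh|\le h.
$$

To verify that inequality for cosine couplings, fix $\theta_b=0$. Ginibre's inequality gives $\langle\cos\theta_a\cos\theta_c\rangle\ge\langle\cos\theta_a\rangle\langle\cos\theta_c\rangle$. Also $\langle\sin\theta_a\sin\theta_c\rangle\ge0$, because, given the cosines, the signs of the sines form an Ising ferromagnet.

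### B. Upper bound from a finite block

For a finite set of chains $U\ni0$, let $R^{U,\tau}$ be the rotor correlation from the origin in $U\times[-\tau,\tau]$. Define

$$
\Phi=\sum_{x\in U}\sum_\pm R^{U,\tau}(x,\pm\tau)+\frac g2\sum_{\substack{x\in U,\ y\notin U\\ y\sim x}}\int_{-\tau}^\tau R^{U,\tau}(x,t)\,dt.\tag{15}
$$

If $g<g_c$, then $R^{U,\tau}\le R_g$ and $R_g$ is integrable. Choosing $U$ large, and then a suitable $\tau$, makes $\Phi<1$.

**Proposition 2.** *Suppose that $\Phi<1$ for some block. Independently with probability $p\le K^{-2}$, change each coupling of the planar model to any prescribed nonnegative value. For large $K$, the average $\bar G=\mathbb E\,G$ decays exponentially, uniformly in the volume.*

*Proof.* Let $S$ be the lattice block $U\times[-\tau K,\tau K]$ centered at $a$, together with the interchain bonds leaving it. Let $\partial S$ consist of its end layers and the outer ends of those bonds. Put $\Phi_K=\sum_{u\in\partial S}G_S(a,u)$, computed with unchanged couplings.

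Integrate over an outer site $v$. The weight changes by a factor $1+O(k^2)$, and $e^{i\theta_v}$ is replaced by $\frac k2\sum_ue^{i\theta_u}+O(k^3)$, where $u$ runs over its neighbors in the block. There are $O(K)$ outer sites, so $\Phi_K\to\Phi$.

Let $b\notin S$. If no bond of $S$ is changed, apply Eq. (11). Truncating $S$ at the boundary of the volume only lowers $G_S$.

If a bond $e$ of $S$ is changed, apply Eq. (11) from $b$ to the whole graph without $e$. This gives

$$
G(a,b)\le\sum_{w\in e\cup\{a\}}G_{\setminus e}(w,b).
$$

Each term is independent of the state of $e$ and is at most $G(w,b)$. Combining the two cases,

$$
\bar G(a,b)\le[\Phi_K+O(Kp)]\max_{w\in S}\bar G(w,b).
$$

For large $K$ the bracket is bounded by a constant below 1. Iteration proves the claim. ∎

With $p=0$, this bound is uniform in $K$ on the rescaled lattice and passes to the rotor model. Thus $\Phi<1$ implies $g\le g_c$.

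### C. Bounds on the critical coupling

Take for $U$ two adjacent chains, labeled 0 and 1. Let $\tau\to\infty$, and assume $g\le1$. The correlation $R$ is then a ground-state correlation of two rotors. It decays at least at the rate $\Delta=E_1-E_0$, where $E_N$ is the lowest energy at total angular momentum $N$.

The trial state $1+g\cos(\theta_0-\theta_1)$ gives $E_0\le-g^2/3$.

For $N=1$, the Hamiltonian is at least $(1-g)/2$ on the span of $e^{i\theta_0}$ and $e^{i\theta_1}$. It is at least $5/2-g$ on the orthogonal complement, and the coupling between these subspaces has norm $g/2$. Hence $E_1\ge(1-g)/2-g^2/4$, and $\Delta\ge(1-g)/2$.

The spectral representation gives

$$
R(0,t)\le e^{-\Delta|t|},\qquad R(0,t)+R(1,t)\le[1+R(1,0)]\,e^{-\Delta|t|}.
$$

Equation (11), applied to chain 0 with its outgoing bonds, gives

$$
R(1,0)\le\frac g2\int e^{-|t|/2}R(0,t)\,dt\le\frac{2g}{2-g}.
$$

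The end terms in Eq. (15) vanish as $\tau\to\infty$, so

$$
\limsup_{\tau\to\infty}\Phi\le\frac{2(z-1)\,g\,(2+g)}{(2-g)(1-g)}.
$$

At $g=1/(2z)$ the right side equals $(2-3g-2g^2)/(2-3g+g^2)<1$. By continuity, $g_c>1/(2z)$.

For the square lattice, the infrared bound [10] gives long-range order in the periodic planar model when $Kk>I^2$, where

$$
I=\int\frac{d^2q}{(2\pi)^2}\,(4-2\cos q_1-2\cos q_2)^{-1/2}<\infty.
$$

The proof of Proposition 2 also holds on a torus, so $g_c\le I^2$. The triangular lattice contains the square lattice, so the same bound applies to it.

## V. Single-ion anisotropy

Return to Eq. (1), and write $S^1_a+iS^2_a=r_ae^{i\theta_a}$. Given all the $S^3$, the angles form a planar system with couplings $Jr_ar_b/T$ and $J_\perp r_ar_b/T$.

Fix $0<\delta<\rho$. Call a site *bad* if $|r_a^2-\rho|\ge\delta$, and a bond bad if either of its ends is bad.

**Lemma 4.** *There is $c>0$ such that, for small $T$ and $|J_\perp|$ and every $\Lambda$, the bad bonds are stochastically dominated by independent bonds of density $p=e^{-c/T}$.*

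*Proof.* Fix all spins outside a chain segment $-\ell\le j\le\ell$. Apart from the interchain terms and a constant, the energy of the segment is

$$
E=\frac J2\sum|\mathbf S_j-\mathbf S_{j+1}|^2+D\sum(S^3_j-m)^2.
$$

A constant configuration on the circle $S^3=m$ shows that $\min E\le4J$. A minimizer therefore has a spin within $O(\ell^{-1/2})$ of that circle in each of the intervals $[-\ell,-\ell/2]$ and $[\ell/2,\ell]$.

Joining these two spins by a uniform rotation along the circle costs $O(1/\ell)$. Minimality then forces $(S_0^3-m)^2=O(1/\ell)$. If the chain ends within the segment, use a constant configuration on that side instead.

Fix $\ell$ so large that the central site is good in every minimizer. By compactness, making it bad costs at least some $4\gamma>0$ above the minimum, uniformly in the exterior spins. The configurations within $\gamma$ of the minimum have measure bounded below. When $2z(2\ell+1)|J_\perp|\le\gamma$, the conditional probability that the center is bad is thus at most $Ce^{-2\gamma/T}$.

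Each bond is therefore bad with probability at most $q=2Ce^{-2\gamma/T}$, conditionally on the states of all bonds outside a neighborhood of bounded size $d$. By Theorem 1.3 of Ref. [16], for small $q$ such a field is dominated by an independent one of density $3q^{1/d}$. ∎

The theorem can now be proved. Take $\delta<\rho\epsilon$.

*Part (a).* By Eq. (9), changing $J_\perp$ to $|J_\perp|$ in the conditional planar system gives an upper bound on $|\Gamma_\Lambda|$. Put

$$
T_1=(1+\epsilon)T^*,\qquad K=(\rho+\delta)J/T_1,\qquad k=(\rho+\delta)|J_\perp|/T_1.
$$

The product $Kk$ is a fixed number below $g_c$, and $K\to\infty$ as $J_\perp\to0$.

For $T\ge T_1/\rho$, all conditional couplings are bounded by $K$ and $k$ respectively. For $T_1\le T\le T_1/\rho$, this holds on the good bonds. The bad bonds have couplings at most $2J/T_1$ and are dominated by independent bonds of density $e^{-c\rho/T_1}\le K^{-2}$. Monotonicity and Proposition 2 give exponential decay in both ranges.

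*Part (b).* On the square lattice, shifting the angles by $\pi$ on one sublattice of chains removes a negative sign of $J_\perp$ from the conditional system. Put

$$
T_1=(1-\epsilon)T^*,\qquad K=(\rho-\delta)J/T_1,\qquad k=(\rho-\delta)|J_\perp|/T_1.
$$

Now $Kk$ is a fixed number above $g_c$. For $T\le T_1$, lower the good couplings to $K$ and $k$, and delete the bad bonds. A bad site is then isolated. Lemma 4 gives, for $a\ne b$,

$$
|\Gamma_\Lambda(a,b)|\ge(\rho-\delta)\,\mathbb E\,G(a,b),
$$

where bonds are deleted independently with probability $e^{-c/T_1}\le K^{-2}$. For small $|J_\perp|$, Proposition 1 applies with $g'>g_c$. Hence $\chi=\infty$.

*Equation (7).* The first limit follows from (a) and (b). For the second, consider an isolated chain. Given the $S^3$, its correlation at distance $j$ is $r_0r_j\prod_iu(Jr_ir_{i+1}/T)$, where

$$
u(K)=I_1(K)/I_0(K)=1-1/(2K)+O(K^{-2}).
$$

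With $K_\pm=(\rho\pm\delta)J/T$, Lemma 4 gives, for $j\ge1$,

$$
(\rho-\delta)\,[(1-p)\,u(K_-)]^j\le\Gamma(0,j)\le(\rho+\delta)\,[u(K_+)+p/\rho]^j.
$$

Sum over $j$, let $T\to0$, and then let $\delta\to0$. The result is $\chi_{1D}\sim2\rho^2J/T^2$. Therefore $|J_\perp|\chi_{1D}(T_c,H)\to2g_c$. ∎

## VI. Conclusion

The phase boundary of weakly coupled, unfrustrated easy-plane chains has been obtained to leading order, including its amplitude, for every axial field below saturation. All material parameters enter explicitly through Eq. (6). The remaining constant $g_c$ is defined by the rotor model and is not known in closed form.

Chain mean-field theory has the correct dependence on $J$, $J_\perp$, $D$ and $H$, but it overestimates $T_c$ by the factor $\sqrt{2zg_c}>1$. Equivalently, a coupling $J_\perp$ fitted to $T_c$ through Eq. (2) is too small by the factor $2zg_c$. This establishes, for classical easy-plane chains, the kind of universality proposed in Ref. [5].

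Here $T_c$ marks the divergence of the susceptibility. Equation (14) also transfers long-range order from the rotor model to the magnet, but equality of the two transition temperatures has not been proved or assumed.

For the frustrated triangular antiferromagnet of Ref. [3], only the upper bound (a) has been proved, and it is not expected to be sharp. Tilted fields, dipolar forces, quantum spins and the isotropic point $D=0$ are not covered. A quantitative treatment of CsNiF$_3$ itself would need a replacement for the positivity behind Eq. (8).
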